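\documentclass{article}
\usepackage{amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\real{{\mathbb R}}
\def\1{{\rm Id}}
\def\lint{{\scriptstyle{\rfloor}}}
\def\div{{\rm div}\,}
\def\sgn{{\rm sgn}\,}
\def\eps{\varepsilon}

\begin{document}

\centerline{\bf Closed orbits and the law of Gauss in projective dynamics}
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

{\sl Abstract.} A particle moves on the sphere $S^n$, seen as the space of rays of a vector space, under a force which
depends only on the position and is smooth outside a finite set. We assume no center, no symmetry and no potential. We
assume that the fast trajectories are closed. If $n=3$ and the force is integrable, we prove that it is divergence-free.
Albouy asked in 2005 whether it is by accident that the Newtonian attraction has both closed orbits and zero divergence.
Here the first property implies the second. The link is an identity of integral geometry between the mean precession of
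the great circles of a great 2-sphere and the square of the flux through this sphere.

We deduce theorems of Bertrand's type for arbitrary positional forces. If $n=3$, if there is one antipodal pair of
singular points and if the flux is not zero, only the anisotropic inverse square laws of Jacobi and Darboux remain. If
$n\geq 4$ the same is true without any hypothesis on the flux or on the growth of the force. Among the non-constant
potentials with finitely many singular points, only the Kepler potential remains.

\bigskip

\centerline{\bf 1. Introduction}

Let $V$ be a Euclidean vector space of dimension $n+1$, with $n\geq 3$, and let $S$ be its unit sphere. This paper is
about the closed orbits of the systems
$$\ddot q=F(q)+\lambda q,\qquad q\in S\setminus K.\eqno(1.1)$$
The set $K$ is finite, possibly empty, $F$ is a $C^\infty$ field of tangent vectors on $S\setminus K$, and the multiplier
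$\lambda$ keeps $q$ on $S$. Adding points if necessary, we write $K=\{\pm c_1,\dots,\pm c_l\}$.

The sphere is one screen among others. Denote by $[c]$ the line spanned by a vector $c$. We extend $F$ to the complement
in $V$ of the lines $[c_i]$, by positive homogeneity of degree $-3$, and we set $f=q\wedge F$. This is a {\sl field of
projective forces} in the sense of [Al2]. Whenever a curve $q(t)$ in $V$ satisfies
$$\dot p=f(q),\qquad\hbox{where}\quad p=q\wedge\dot q,\eqno(1.2)$$
its projection $q/|q|$ solves $(1.1)$, with the same {\sl impulsion} $p$, in the time $\tau$ given by
$d\tau=|q|^{-2}dt$. Its central projection on an affine hyperplane solves in the same way an ordinary Newton equation
[App]. If $n=3$, the force is divergence-free on one screen if and only if it is so on all of them ([Al2], 5.2).

1.1. {\sl The computation of Jacobi and Darboux.} We call {\sl Jacobi-Darboux field} with center $c\in S$ a field
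$$f(q)=\Psi(q)\,q\wedge c,\qquad \Psi(q+\gamma c)=\Psi(q),\qquad\Psi(\mu q)=|\mu|^{-3}\Psi(q),\eqno(1.3)$$
where $\Psi$ is smooth on $V\setminus[c]$ and the identities hold for all real $\gamma$ and $\mu\neq0$. On an affine
screen through $c$ this is a central force in the inverse square of the distance, with a coefficient which is an arbitrary
even function of the direction. The choice $\Psi=m|q\wedge c|^{-3}$ is the Kepler problem.

Any solution of $\ddot q+q=\Psi(q)c$ satisfies $(1.2)$. Suppose that $q(0)$, $\dot q(0)$ and $c$ are independent. Then
$q=q_0+zc$, where $q_0=q(0)\cos t+\dot q(0)\sin t$ and $\ddot z+z=\Psi(q_0)$. The right hand side has period $\pi$, so $z$
has period $2\pi$. {\sl Every non-radial trajectory closes after one turn.} Furthermore the divergence of the force on the
affine screen is $(3-n)\Psi$. {\sl It vanishes if $n=3$.}

1.2. {\sl A question.} In [Al2], 1.4, Albouy asks if these two facts are related, and if projective dynamics can explain
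the relation. He points out a difficulty: the orbits live in two dimensions, whereas the condition on the divergence needs
three. We prove that the first fact implies the second, for fields about which almost nothing else is assumed.

1.3. {\sl Definition.} A {\sl $d$-space} is a vector subspace of $V$ of dimension $d$. It is {\sl regular} if it does not
meet $K$. The field $f$ is {\sl closed at high speed} if, for each orthonormal pair $(a,b)$ spanning a regular 2-space,
there is a sequence $q_k$ of periodic solutions of $(1.1)$, with bounded periods, such that
$$q_k(0)\to a,\qquad |\dot q_k(0)|\to\infty,\qquad \dot q_k(0)/|\dot q_k(0)|\to b.$$

This is the case if the fast trajectories near each regular great circle close after a bounded number of turns. In
particular the Jacobi-Darboux fields are closed at high speed. The definition asks for less: a sequence of speeds is
enough, and so is a dense set of initial conditions. It does not depend on the Euclidean structure.

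1.4. {\sl Theorem.} Let $n=3$ and let $F$ be integrable on $S$. If $f$ is closed at high speed, then $\div F=0$ on
$S\setminus K$. More precisely, there are real numbers $m_1,\dots,m_l$ such that, in the sense of distributions on $S$,
$$\div F=-4\pi\sum_i m_i(\delta_{c_i}-\delta_{-c_i}).\eqno(1.4)$$

Integrability allows any growth $r^{-\alpha}$ with $\alpha<3$, where $r$ is the distance to $K$. The next statements are
converses of 1.1. The existence of a center of force and the exponent 2 are both among the conclusions.

1.5. {\sl Theorem.} Let $n=3$ and $K=\{\pm c\}$. Suppose that $F$ is integrable on $S$ and that its flux through some great
2-sphere avoiding $K$ is not zero. Then $f$ is closed at high speed if and only if it is a Jacobi-Darboux field.

1.6. {\sl Theorem.} Let $n\geq4$. Suppose that one of the following holds: (i) $K$ contains at most one pair of points,
(ii) $n=4$, (iii) $F$ is real analytic, (iv) $F$ is a gradient. Then $f$ is closed at high speed if and only if it is the
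restriction of a Jacobi-Darboux field, possibly zero.

Nothing is assumed in 1.6 about the behavior of $F$ near $K$.

1.7. {\sl Theorem.} Let $F$ be the gradient of a smooth function $U$ on $S\setminus K$. If $n=3$, suppose that $F$ is
integrable. Then $f$ is closed at high speed if and only if $U=m\cot r+{\rm const}$, where $m\in\real$ and $r$ is the
distance to a point of $S$.

1.8. {\sl Limits of these statements.} Hooke's law does not appear because it is singular on a whole great hypersphere, the
hyperplane at infinity of its affine screen. Our hypothesis concerns the fast orbits on the whole space of rays, not the
bounded orbits in one affine chart. We prove nothing for $n=2$. For $n=3$ we do not classify the non-conservative fields
with zero flux or with several singular pairs, although by 1.4 they are divergence-free. For $n\geq5$ we do not know if
conditions (i), (iii), (iv) can be dropped.

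\bigskip

\centerline{\bf 2. Integrals on subspaces}

We collect four classical tools. We write $\partial_w$ for the derivative along a constant vector $w$, and
$\omega\lint(x\wedge y)=\la\omega,x\ra y-\la\omega,y\ra x$. The Euclidean structure identifies vectors and covectors when
this is convenient.

2.1. {\sl Homogeneous integrals.} Let $W$ be a 3-space endowed with a Lebesgue measure $dx$. If $\phi$ is continuous on
$W\setminus\{0\}$ and positively homogeneous of degree $-3$, we set
$$\int_W\phi=\lim_{R\to\infty}\frac1{\log R}\int_{1\leq|x|\leq R}\phi\,dx.$$
The limit depends on the measure but not on the norm. For the Euclidean measure it is the integral of $\phi$ on $S\cap W$.
If $\psi$ is smooth and positively homogeneous of degree $-2$, then
$$\int_W\partial_w\psi=0\qquad\hbox{for all } w\in W,\eqno(2.1)$$
since the two boundary terms of the integral on a shell cancel.

If $E$ is a 4-space and $\eta\in E^*$ is not zero, $W_\eta$ denotes the kernel of $\eta$, endowed with its Euclidean
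measure divided by $|\eta|$. A linear map $g$ of $E$ with determinant one sends $W_\eta$, with its measure, onto
$W_{\eta\circ g^{-1}}$, with its measure.

2.2. {\sl Funk's theorem.} An even smooth function on the sphere $S^d$, $d\geq2$, whose integrals on all the great
$(d-1)$-spheres are zero, is zero ([Fun], [Hel]). We use $d=2$ and $d=3$.

2.3. {\sl Crofton's formula.} For $\xi\in S^2$ let $q_\xi(t)$ describe with unit speed the oriented great circle with pole
$\xi$. For any continuous $\phi$ on $S^2\times S^2$,
$$\int_{S^2}d\xi\int_0^{2\pi}\!\!\int_0^{2\pi}\phi\bigl(q_\xi(t),q_\xi(s)\bigr)\,|\sin(t-s)|\,dt\,ds
=2\int_{S^2}\int_{S^2}\phi(x,y)\,dx\,dy.\eqno(2.2)$$
Indeed, a variation $d\xi$ moves $x=q_\xi(t)$ and $y=q_\xi(s)$ normally to the circle by $-\la d\xi,x\ra$ and
$-\la d\xi,y\ra$. So the Jacobian of $(\xi,t,s)\mapsto(x,y)$ is $|\sin(t-s)|$, and almost every pair is obtained twice.

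2.4. {\sl Fourier transform.} Let $\dim V=4$. A function $\phi$ which is even, homogeneous of degree $-3$ and integrable on
$S$ is a tempered distribution on $V$. Its Fourier transform, with kernel $e^{-i\la\eta,q\ra}$, is the locally integrable
function
$$\hat\phi(\eta)=\pi\int_{W_\eta}\phi,\eqno(2.3)$$
defined almost everywhere (see [Kol], chapter 3). Indeed, for a test function $\chi$, polar coordinates give
$$\int_V\phi\hat\chi=\frac12\int_S\phi(x)\int_\real\hat\chi(rx)\,dr\,dx
=\pi\int_S\phi(x)\int_{x^\perp}\chi(\eta)\,d\eta\,dx,$$
and it remains to exchange the last two integrations.

\bigskip

\centerline{\bf 3. The precession of a fast trajectory}

3.1. {\sl The return map.} After a linear change of time, a solution of $(1.1)$ with initial speed $v$ becomes a solution
with unit initial speed for the field $\eps f$, where $\eps=v^{-2}$. Fix an orthonormal pair $(a_0,b_0)$ spanning a regular
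2-space and set $p_0=a_0\wedge b_0$. Let $\Sigma$ be the set of states $(a,b)$, position and velocity, which are close to
$(a_0,b_0)$ and satisfy $\la a,b_0\ra=0$. Such a state is determined by its impulsion $p=a\wedge b$. If $\eps=0$ the
trajectory comes back to its initial state after one turn, transversally to $\Sigma$. So for small $\eps$ there is a first
return map, smooth in $(p,\eps)$, which we expand in $\bigwedge^2V$:
$$P_\eps(p)=p+\eps X_1(p)+\eps^2X_2(p)+O(\eps^3).$$

We say that $f$ is {\sl odd} if $f(-q)=-f(q)$. This amounts to $F(-q)=F(q)$.

3.2. {\sl Lemma.} Let $q_0(t)=a\cos t+b\sin t$. Then $X_1(p)=\int_0^{2\pi}f(q_0(t))\,dt$. If $f$ is odd, then $X_1=0$ and
$$X_2(p)=\frac14\int_0^{2\pi}\!\!\int_0^{2\pi}\bigl(\partial_{F(q_0(s))}f\bigr)\bigl(q_0(t)\bigr)\,|\sin(t-s)|\,dt\,ds.
\eqno(3.1)$$

{\sl Proof.} Let $q=q_0+\eps q_1+O(\eps^2)$ be the solution in $V$ of $\ddot q+q=\eps F(q)$ with initial condition $(a,b)$.
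It satisfies $(1.2)$ for the field $\eps f$, so it projects on the trajectory we study. It comes back to the hyperplane
$\la q,b_0\ra=0$ at a time $T=2\pi+O(\eps)$, and
$$P_\eps(p)=p+\eps\int_0^Tf(q(t))\,dt.$$
This gives $X_1$, which is zero if $f$ is odd. In this case $F(q_0(t))$ has period $\pi$. The operator $d^2/dt^2+1$ sends
$|\sin t|$ on twice the sum of the Dirac masses at the multiples of $\pi$. Therefore
$$h(t)=\frac14\int_0^{2\pi}|\sin(t-s)|\,F(q_0(s))\,ds$$
is a solution with period $\pi$ of the equation $\ddot h+h=F(q_0)$, which is also the equation of $q_1$. So $q_1-h$ changes
sign when $t$ is replaced by $t+\pi$. It follows that $q_1(2\pi)=q_1(0)=0$, that $T=2\pi+O(\eps^2)$, and that
$X_2=\int_0^{2\pi}(\partial_{q_1}f)(q_0)\,dt$. The differential of $f$ at $q_0(t)$ has period $\pi$. So $q_1-h$ does not
contribute to the last integral, and we obtain $(3.1)$.

3.3. {\sl Proposition.} If $f$ is closed at high speed, then $f$ is odd, and the integral $(3.1)$ vanishes on every regular
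great circle.

{\sl Proof.} Take the sequence given by Definition 1.3 for $(a_0,b_0)$, and let $v_k$ be the initial speeds. We get
trajectories for the fields $\eps_kf$, with $\eps_k=v_k^{-2}$, whose periods are $O(v_k)$ and whose initial impulsions tend
to $p_0$. As long as the impulsion is near $p_0$, the particle is near the regular great circle of $p_0$, and
$\dot p=O(\eps_k)$. As $\eps_kv_k\to0$, the impulsion remains within $o(1)$ of $p_0$ during a whole period. The trajectory
thus crosses $\Sigma$ at each turn. The crossings form a periodic orbit $p_k^1,\dots,p_k^{N_k}$ of $P_{\eps_k}$ which tends
uniformly to $p_0$, and
$$\frac1{N_k}\sum_j\bigl(P_{\eps_k}(p_k^j)-p_k^j\bigr)=0.\eqno(3.2)$$
We divide by $\eps_k$ and pass to the limit. We get $X_1(p_0)=0$, and this holds for every regular great circle.

As $n\geq3$ and $K$ is finite, every point of $S\setminus K$ lies in a regular 3-space $W$. By 2.2, the even part of $f$
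vanishes on $S\cap W$. So $f$ is odd and $X_1$ vanishes identically. We now divide $(3.2)$ by $\eps_k^2$ and get
$X_2(p_0)=0$.

\bigskip

\centerline{\bf 4. From great circles to great spheres}

4.1. {\sl Definition.} Let $W$ be a regular 3-space endowed with a Lebesgue measure. The {\sl normal resultant}
$\nu(W)\in V/W$ is the class of the vector $\int_WF$.

This class does not change if we add a radial field to $F$. By $(2.1)$ the bivector $\int_W\partial_zf$ depends only on the
class of $z$ in $V/W$.

The function $|\sin(t-s)|$ entered $(3.1)$ as the Green function of the free motion. It entered $(2.2)$ as a Jacobian.
Because the two agree, the mean of the quadratic expression $X_2$ splits into a product of two linear ones.

4.2. {\sl Proposition.} Let $f$ be odd and let $W$ be a regular 3-space with its Euclidean measure. Denote by $X_2(\xi)$
the integral $(3.1)$ on the great circle of $S\cap W$ with pole $\xi$. Then
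$$\int_{S\cap W}X_2(\xi)\,d\xi=\frac12\int_W\partial_{\nu(W)}f.\eqno(4.1)$$
If $f$ is closed at high speed, then for any regular 3-space, with any Lebesgue measure,
$$\int_W\partial_{\nu(W)}f=0.\eqno(4.2)$$

{\sl Proof.} Apply $(2.2)$ to $\phi(x,y)=(\partial_{F(y)}f)(x)$. This function is linear in $F(y)$, so the integration in
$y$ replaces $F(y)$ by $\int_WF$. This proves $(4.1)$, and $(4.2)$ follows from 3.3.

We now read $(4.2)$ as a differential equation for $\nu$. Let $e\in V$ and $\omega\in V^*$ satisfy $\la\omega,e\ra=0$. We
consider the transvections $g_s:x\mapsto x+s\la\omega,x\ra e$ and the transformed fields
$$F_s=g_s^{-1}\circ F\circ g_s,\qquad f_s(x)=x\wedge F_s(x).$$

4.3. {\sl Lemma.} Suppose that $g_sW$ is regular for all $s$ in an interval, and give it the image of the measure of $W$.
Set $\nu_s=g_s^{-1}\nu(g_sW)\in V/W$, and define an endomorphism $L_s$ of $V/W$ by
$$L_sz=\omega\lint\int_W\partial_zf_s\quad{\rm mod}\ W.$$
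Then $d\nu_s/ds=L_se$. If $f$ is closed at high speed, then also $L_s\nu_s=0$.

{\sl Proof.} The class $\nu_s$ is that of $\int_WF_s$. We have
$$\frac{d}{ds}F_s=\la\omega,x\ra\partial_eF_s-\la\omega,F_s\ra e.$$
On the other hand $\partial_ef_s=e\wedge F_s+x\wedge\partial_eF_s$, so that
$$\omega\lint\partial_ef_s=\la\omega,x\ra\partial_eF_s-\la\omega,F_s\ra e-\la\omega,\partial_eF_s\ra x.\eqno(4.3)$$
For $x\in W$ the two expressions agree modulo $W$, which gives the first claim. The second claim follows from $(4.2)$ on
$g_sW$, pulled back by $g_s$.

If $E$ is a 4-space, we call {\sl chambers} of $E^*$ the connected components of the set of non-zero $\eta$ such that
$W_\eta$ is regular.

4.4. {\sl Proposition.} Let $f$ be closed at high speed. Let $E$ be a 4-space and let $\eta$ belong to a chamber of $E^*$.
Suppose that $\nu(W_\eta)$ is a non-zero element of $E/W_\eta$. Then for every $\eta'$ in the same chamber
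$$\nu(W_{\eta'})\in E/W_{\eta'}\qquad\hbox{and}\qquad\la\eta',\nu(W_{\eta'})\ra=\la\eta,\nu(W_\eta)\ra.$$
Moreover $E$ meets $K$.

{\sl Proof.} Joining $\eta$ to $\eta'$ by a polygonal path, we may assume that they are independent and that the segment of
the forms $\eta_s=(1-s)\eta+s\eta'$ lies in the chamber. Let $\Phi=\la\eta,\nu(W_\eta)\ra\neq0$. Choose $e\in E$ with
$\la\eta,e\ra=\la\eta',e\ra=\Phi$. This vector represents $\nu(W_\eta)$. Let $\omega$ be any extension to $V$ of
$(\eta-\eta')/\Phi$. Then $\la\omega,e\ra=0$, the map $g_s$ preserves $E$ and its volume, and $\eta_s\circ g_s=\eta$ on
$E$. So $g_s$ sends $W_\eta$ onto $W_{\eta_s}$, with their measures. By Lemma 4.3,
$$\frac d{ds}(\nu_s-e)=L_se=-L_s(\nu_s-e),\qquad \nu_0-e=0\quad\hbox{in } V/W_\eta.$$
The solution of this linear equation is zero. Hence $\nu(W_{\eta'})$ is the class of $g_1e=e$, which proves the first
statement.

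If $E$ does not meet $K$, the only chamber is $E^*\setminus\{0\}$. We may then take $\eta'=-\eta$. As $W_{-\eta}$ and
$W_\eta$ have the same measure, we get $\Phi=-\Phi$, which is impossible.

\bigskip

\centerline{\bf 5. The law of Gauss}

In this section $n=3$. The only 4-space is $V$. The function
$$\Phi(\eta)=\la\eta,\nu(W_\eta)\ra=\int_{W_\eta}\la\eta,F\ra$$
is odd and positively homogeneous of degree zero. It is the flux of $F$ through the great sphere $S\cap W_\eta$. The chambers
are those of the hyperplanes $\la\eta,c_i\ra=0$. We set $s_i(\eta)=\sgn\la\eta,c_i\ra$.

5.1. {\sl Lemma.} An odd function which is constant on each chamber is a linear combination of the functions $s_i$ and
$s_is_js_k$.

{\sl Proof.} The characteristic function of a chamber is a product of factors $(1\pm s_i)/2$. So the function is a
combination of products of distinct $s_i$. Among any five of the $c_i$ there is a relation $\sum_{i\in J}\mu_ic_i=0$, with
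$J$ non-empty and all $\mu_i\neq0$. The numbers $s_i\,\sgn\mu_i$, $i\in J$, cannot all be positive, so
$$\prod_{i\in J}(1+s_i\,\sgn\mu_i)=0.$$
This expresses $\prod_{i\in J}s_i$ by shorter products. By induction, products of at most four factors are enough. We then
take the odd part.

5.2. {\sl Proof of Theorem 1.4.} By 4.4, if $\Phi$ is not zero at some point of a chamber, it is constant on this chamber.
So it is constant on every chamber, and Lemma 5.1 applies. A product of at most three $s_i$ is invariant by the translations
along some non-zero covector, because $\dim V=4$. There are consequently non-zero covectors $\zeta_1,\dots,\zeta_N$ such
that
$$\partial_{\zeta_1}\cdots\partial_{\zeta_N}\Phi=0$$
in the sense of distributions on $V^*$. By 3.3 the field $F$ is even. By $(2.3)$, the Fourier transform of its divergence in
$V$ is
$$i\la\eta,\hat F(\eta)\ra=i\pi\Phi(\eta).$$
Therefore $\la\zeta_1,q\ra\cdots\la\zeta_N,q\ra\,\div F=0$. Outside the lines $[c_i]$ the function $\div F$ is continuous
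and vanishes on a dense set, so it vanishes. As $F$ is tangent to the concentric spheres, its divergence in $V$ restricts to
its divergence on $S$. This proves the first statement.

The distribution $\div F$ on $S$ is now supported in $K$. Take coordinates $x$ centered at a point of $K$, and a compactly
supported function $\chi$ equal to 1 near the origin. If $|\alpha|\geq1$, the value of $\div F$ on $x^\alpha\chi(x/\delta)$
is bounded by a constant times the integral of $|F|$ on a ball of radius $O(\delta)$. It tends to zero with $\delta$. So
$\div F$ contains no derivative of a Dirac mass. As it is odd, it has the form $(1.4)$.

5.3. {\sl The dynamical meaning of a zero divergence.} Let $f$ be any odd field, closed or not, and let $\eta$ be a unit
vector in a chamber. Lemma 4.3, with $e=\eta$ and $\omega$ orthogonal to $\eta$, gives
$\nabla\Phi=\eta\lint\int_{W_\eta}\partial_\eta f$. With $(4.1)$ we obtain
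$$\eta\lint\int_{S\cap W_\eta}X_2(\xi)\,d\xi=\frac14\nabla(\Phi^2).\eqno(5.1)$$
If $\div F=0$ on $S\setminus K$, then $\Phi$ is constant on the chambers by the divergence theorem. If $F$ is integrable,
5.2 proves the converse. Thus {\sl an odd integrable field is divergence-free if and only if the great circles of each
regular great 2-sphere have, on average, no precession out of this sphere.}

This accounts for the two dimensions mentioned in 1.2. The averaging takes place in a 2-sphere. It produces a flux, and the
fluxes through the 2-spheres control a divergence when these spheres are hypersurfaces.

\bigskip

\centerline{\bf 6. The fields of Jacobi and Darboux}

By 1.1, only the ``only if'' parts of Theorems 1.5 and 1.6 need a proof. In 6.1, 6.3 and 6.4 the field $f$ is closed at high
speed, hence odd.

6.1. {\sl Proof of Theorem 1.5.} There are two chambers, which are opposite. By 4.4, $\Phi$ is a non-zero constant on each
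of them. So $\nu(W_\eta)$ spans $V/W_\eta$, and $(4.2)$ gives
$$\int_{W_\eta}\partial_ef=0\qquad\hbox{for all } e\in V,\quad\hbox{if }\la\eta,c\ra\neq0.\eqno(6.1)$$

We claim that $\hat f$ vanishes near any $\eta_0$ with $\la\eta_0,c\ra\neq0$. As $f=q\wedge F$, the distribution $\hat f$
is obtained from $\hat F$ by differentiation. By $(2.3)$, its restriction to a small neighborhood of $\eta_0$ is unchanged
if we multiply $F$ by an even smooth function $\chi$ of degree zero, equal to 1 near $S\cap W_{\eta_0}$ and to 0 near $K$.
The function $\partial_e(\chi f)$ is even, smooth on $V\setminus\{0\}$ and homogeneous of degree $-3$. By $(2.3)$ and $(6.1)$
its Fourier transform vanishes near $\eta_0$. So $\la\eta,e\ra\hat f=0$ near $\eta_0$ for all $e$, which proves the claim.

The distribution $\hat f$ has finite order and is supported in the hyperplane $\la\eta,c\ra=0$. It is thus annihilated by a
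power of $\la\eta,c\ra$. This means that $\partial_c^kf=0$ for some $k$, so that
$$f(y+uc)=\sum_{j<k}u^jf_j(y),\qquad y\in c^\perp\setminus\{0\},\quad u\in\real,$$
where $f_j$ is smooth and positively homogeneous of degree $-2-j$. Let $J$ be the largest index with $f_J\neq0$. For small
$y$ in some open cone, $|f(c+y)|$ is at least a positive constant times $|y|^{-2-J}$. As $F$ is integrable and
$\dim c^\perp=3$, we have $J=0$.

Hence $f(q+\gamma c)=f(q)$. From $q\wedge f(q)=0$ we deduce $c\wedge f(q)=0$. These two relations give $f=\Psi\,q\wedge c$.
The coefficient $\Psi$ is invariant by the translations along $c$, and it is even because $f$ is odd. This is $(1.3)$.

In the rest of this section $n\geq4$.

6.2. {\sl Lemma.} An odd field with finitely many singular rays, such that $\nu(W)=0$ for every regular $W$, is zero.

{\sl Proof.} Let $E$ be a regular 4-space and $\eta\in V^*$ a form vanishing on $E$. The even function $\la\eta,F\ra$ has
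zero integral on each great 2-sphere of $S\cap E$. By 2.2 it vanishes on $E$. So $F(q)\in E$ for every regular 4-space $E$
containing $q$. As $\dim V\geq5$, these spaces are dense among the 4-spaces containing $q$, and their intersection is $[q]$.
Thus $f(q)=0$.

6.3. {\sl Proposition.} Suppose that there is a $c\in K$ such that, for every regular $W$, $\nu(W)$ is a multiple of the
class of $c$. Then $f$ is the restriction of a Jacobi-Darboux field with center $c$.

{\sl Proof.} Let $g:x\mapsto x+\la\omega,x\ra c$, with $\la\omega,c\ra=0$. Consider a regular 3-space $W$ such that
$E=W+[c]$ meets $K$ only at $\pm c$. Such spaces are dense, since $n\geq4$. Write $W=W_\eta$ with $\eta\in E^*$. Then
$gW=W_{\eta'}$, where $\eta'=\eta\circ g^{-1}$ takes the same value as $\eta$ on $c$ and therefore lies in the same chamber.
Either $\nu(W)$ and $\nu(gW)$ are both zero, or 4.4 applies. In both cases they are the classes of the same multiple of $c$,
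and $g^{-1}\nu(gW)=\nu(W)$.

By continuity, the normal resultant of the field $F-g^{-1}\circ F\circ g$ vanishes wherever it is defined. By 6.2,
$$f(gq)=gq\wedge gF(q)\eqno(6.2)$$
whenever both sides are defined. Choose first $\omega$ such that $\la\omega,q\ra=0$. Then $(6.2)$ reads
$\la\omega,F(q)\ra\,q\wedge c=0$. So $F(q)$ is in the span of $q$ and $c$, and $f=\Psi\,q\wedge c$. For a general $\omega$,
$(6.2)$ now gives $\Psi(gq)=\Psi(q)$, and $gq$ is an arbitrary point of $q+[c]$. So $\Psi$ extends smoothly to
$V\setminus[c]$ and satisfies $(1.3)$.

6.4. {\sl Proof of Theorem 1.6.} By 6.2 we may assume that $\nu$ is not identically zero. Let ${\cal R}$ be the manifold of
the regular 3-spaces. It is connected, since the 3-spaces containing a given point have codimension $n-2\geq2$. Let
$Z_i\subset{\cal R}$ be the closed set where $\nu(W)$ is a multiple of the class of $c_i$. If $\nu(W)\neq0$, the 4-space
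spanned by $W$ and $\nu(W)$ meets $K$, by 4.4. So $K$ is not empty and the $Z_i$ cover ${\cal R}$. By 6.3 it is enough to
show that one of them is the whole of ${\cal R}$. We call $W\in{\cal R}$ {\sl generic} if $c_j\notin W+[c_i]$ for all
$i\neq j$. The generic spaces form a dense open set.

(i) There is only one $Z_i$.

(ii) Take a generic $W_1$ with $\nu(W_1)\neq0$, say $W_1\in Z_1$. If $Z_1\neq{\cal R}$, there is a generic $W_2\notin Z_1$,
say $W_2\in Z_2$, and $\nu(W_2)\neq0$. For $i=1,2$ the hyperplane $E_i=W_i+[c_i]$ meets $K$ only at $\pm c_i$, so $E_i^*$
has exactly two chambers, which are opposite. The intersection $W=E_1\cap E_2$ is a regular 3-space. By 4.4, $\nu(W)$ is a
non-zero element of both $E_1/W$ and $E_2/W$. This is impossible.

(iii) One of the finitely many closed sets $Z_i$ has an interior point. As $\nu$ is analytic and ${\cal R}$ is connected,
this $Z_i$ is ${\cal R}$.

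(iv) By (ii) we may assume $n\geq5$. We give each $W$ its Euclidean measure, identify $V/W$ with $W^\perp$, and show that
$|\nu|$ is constant. Let $F$ be the gradient on $S$ of $U$, and extend $U$ by positive homogeneity of degree $-2$. The
gradient $F'$ of this extension differs from $F$ by a radial field, so we may use $F'$ in Lemma 4.3. Take $\omega\in W$ and
$e\in W^\perp$. The velocities at $s=0$ of the curves $g_sW$ span the tangent space to ${\cal R}$. Up to $O(s^2)$, the map
$g_s$ preserves the measure of $W$ and the norm of $V/W$. So the derivative of $|\nu(g_sW)|^2$ at $s=0$ is
$2\la\nu(W),L_0e\ra$. By $(4.3)$, for $z$ and $z'$ in $W^\perp$,
$$\la z',L_0z\ra=\int_W\Bigl(\la\omega,x\ra\,\partial_z\partial_{z'}U-\la\omega,F'\ra\la z,z'\ra\Bigr).$$
Thus $L_0$ is symmetric, and the derivative is $2\la L_0\nu(W),e\ra=0$.

It follows that $\nu$ never vanishes, so that no generic $W$ belongs to two of the $Z_i$. A non-generic $W$ meets the span
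of two of the $c_i$, which is a condition of codimension $n-3\geq2$. The set of generic spaces is therefore connected. It is
contained in a single $Z_i$, which is ${\cal R}$ by density.

\bigskip

\centerline{\bf 7. The Kepler problem}

We prove Theorem 1.7. If $r$ is the distance to $c$, the gradient of $\cot r$ is $(c-q\cos r)/\sin^3r$. It defines the
Jacobi-Darboux field with $\Psi=|q\wedge c|^{-3}$, which is closed at high speed. We now assume that $F=\nabla U$ and that
$f$ is closed at high speed.

7.1. {\sl The case $n\geq4$.} By 1.6, $f$ has the form $(1.3)$. The gradient of $U$ is tangent to the great circles through
$c$, so $U$ is a function of $r$. By $(1.3)$, $\Psi\sin^3r$ is constant along each meridian issued from $c$. It equals
$-U'(r)\sin^2r$, so it is a constant $m$, and $U=m\cot r+{\rm const}$.

7.2. {\sl The case $n=3$.} As $K$ is finite and $F$ is integrable, $U$ belongs to the Sobolev space $W^{1,1}(S)$, with
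gradient $F$. Let $r_i$ be the distance to $c_i$. The Laplacian of $\cot r_i$ is $-4\pi(\delta_{c_i}-\delta_{-c_i})$. By
$(1.4)$, the distribution $U-\sum m_i\cot r_i$ is harmonic on $S$, hence constant. We have reached a problem of fixed
centers, and the next lemma ends the proof.

7.3. {\sl Lemma.} Let $n=3$ and $U=\sum m_i\cot r_i$. If $(3.1)$ vanishes on all the regular great circles, at most one of
the $m_i$ is not zero.

{\sl Proof.} Suppose $m_1m_2\neq0$. Let $u(t)$ describe with unit speed the great circle of the 2-space $P$ spanned by $c_1$
and $c_2$. Let $I$ be the set of indices $i$ such that $c_i=u(t_i)$ for some $t_i$. We identify $P^\perp$ with
${\mathbb C}$. For $(\alpha,\beta)\in{\mathbb C}^2$ we set $z(t)=\alpha\cos t+\beta\sin t$ and $z_i=z(t_i)$, and we assume
that $z_i\neq0$ for all $i\in I$. We evaluate $(3.1)$ on great circles with unit speed of the form
$$q_\delta(t)=u(t)+\delta z(t)+O(\delta^2).$$
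They are regular for small $\delta>0$.

Let $F_j$ and $f_j$ be the fields of $\cot r_j$, and $Df_j$ the differential of $f_j$. We consider on $\real/\pi{\mathbb Z}$
the measures
$$A_j=\delta\,F_j(q_\delta(t))\,dt,\qquad B_j=\delta^2\,Df_j(q_\delta(t))\,dt.$$
They tend to zero if $j\notin I$. Let $j\in I$. The distance from $q_\delta(t)$ to $\pm c_j$ is at least a positive constant
times $\delta+|\sin(t-t_j)|$. The fields $F_j$ and $Df_j$ grow like the powers $-2$ and $-3$ of this distance. So both
measures have bounded total variation, and we may apply dominated convergence after the substitution $t=t_j+\delta\sigma$.
With $y=\sigma\dot u(t_j)+z_j$ we have $\delta^2F_j(q_\delta)\to-y/|y|^3$, and
$\delta^3\partial_wf_j(q_\delta)\to-c_j\wedge\partial_w(y/|y|^3)$ for $w\in P^\perp$. Moreover
$$-\int_\real\frac{y}{|y|^3}\,d\sigma=-\frac{2z_j}{|z_j|^2}=-\frac2{\bar z_j}.$$
Thus $A_j$ and $B_j$ tend weakly to Dirac masses at $t_j$. The weight of the first is $-2/\bar z_j\in P^\perp$. The weight
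of the second sends $w\in P^\perp$ on $c_j\wedge(2\bar w/\bar z_j^{\,2})$. The kernel $|\sin(t-s)|$ is continuous with
period $\pi$, so
$$0=\lim_{\delta\to0}\delta^3X_2=-4\sum_{i,j\in I}m_im_j\,|\sin(t_i-t_j)|\;c_i\wedge\frac1{\bar z_i^{\,2}z_j}.$$
The $z_i$ are pairwise non-proportional complex linear forms in $(\alpha,\beta)$. Treating $(\alpha,\beta)$ and
$(\bar\alpha,\bar\beta)$ as independent variables, we see that the functions $1/(\bar z_i^{\,2}z_j)$ are linearly
independent over ${\mathbb C}$. So $m_1m_2\,|\sin(t_1-t_2)|=0$, a contradiction.

\bigskip

\centerline{\bf 8. Bibliographical Notice}

{\sl Bertrand's problem.} Bertrand [Ber] found the central forces, depending only on the distance, whose bounded orbits are
closed. Darboux [Dar] extended the problem to the surfaces of revolution. The case of constant curvature is treated in
[Lie] and [KoH], and Darboux's classification is completed in [ZKF] and interpreted in [AlZ]. Asselle and Baranzini [AsB]
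show that rigidity may fail if the orbits are only required to close on finitely many energy levels. All these
classifications start from a potential and a rotational symmetry.

The anisotropic attractions of 1.1 go back to Jacobi and Darboux; see [Al1] and [AlS] for their history and their dynamics.
Their projective form $(1.3)$, their invariance by the transvections used in 6.3 and the special role of the dimension 3 for
the divergence are due to Albouy [Al2]. The device of solving an unconstrained equation in $V$ with a force of degree $-3$ is
close to [Al3]. We know of no earlier deduction of the law of Gauss from the closing of the orbits, and of no earlier
theorem of Bertrand's type for forces which are neither central nor conservative.

{\sl Averaging along the great circles.} The first step of 3.3, which forces a parity, is the argument of Funk [Fun] for the
deformations of the round metric with closed geodesics. Kiyohara [Kiy] studied the obstruction of order two for these
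deformations in higher dimension. For a smooth odd potential, the average of order two appears in the work of Guillemin
[Gui] and Uribe [Uri] on the spectrum of Schr\"odinger operators on the sphere; see also [MaR]. Formula $(3.1)$ is a
non-conservative version of their average, and the case $K=\emptyset$ of 1.7 should be regarded as a classical counterpart of
their spectral results. Closing along a sequence of energies is also the hypothesis of [BBS], where the energies tend to a
minimum.

{\sl Integral geometry.} Formula $(2.2)$ is the spherical form of Crofton's formula for pairs of points, often named after
Blaschke and Petkantschin (see [San]). Lemma 5.1 is a small part of the theory of Varchenko and Gelfand [VaG]. The steps
which we believe to be new are the factorization $(4.1)$ and its integration in 4.4.

\bigskip

\centerline{\bf 9. References}

[Al1] A. Albouy, {\sl Lectures on the two-body problem}, in ``Classical and Celestial Mechanics. The Recife Lectures'',
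Princeton University Press (2002) pp.\ 63--116

[Al2] A. Albouy, {\sl Projective dynamics and classical gravitation}, arXiv:math-ph/0501026 (2005); section numbers refer to
this preprint

[Al3] A. Albouy, {\sl On the force fields which are homogeneous of degree $-3$}, arXiv:1412.4150

[AlS] A. Albouy, T. Stuchi, {\sl Generalizing the classical fixed-centres problem in a non-Hamiltonian way}, J.\ Phys.\ A 37
(2004) pp.\ 9109--9123

[AlZ] A. Albouy, L. Zhao, {\sl Darboux inversions of the Kepler problem}, Regular and Chaotic Dynamics 27 (2022)
pp.\ 253--280

[App] P. Appell, {\sl De l'homographie en m\'ecanique}, American Journal of Mathematics 12 (1890) pp.\ 103--114

[AsB] L. Asselle, S. Baranzini, {\sl On the Zoll deformations of the Kepler problem}, arXiv:2408.14191

[BBS] G. Benedetti, J. Bimmermann, S. Sanjay, {\sl On the rigidity of Hamiltonians which are Zoll near a minimum, with an
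application to magnetic systems and almost-K\"ahler manifolds}, arXiv:2604.06951

[Ber] J. Bertrand, {\sl Th\'eor\`eme relatif au mouvement d'un point attir\'e vers un centre fixe}, C.\ R.\ Acad.\ Sci.\ 77
(1873) pp.\ 849--853

[Dar] G. Darboux, {\sl \'Etude d'une question relative au mouvement d'un point sur une surface de r\'evolution}, Bull.\
Soc.\ Math.\ France 5 (1877) pp.\ 100--113

[Fun] P. Funk, {\sl \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math.\ Ann.\ 74 (1913) pp.\ 278--300

[Gui] V. Guillemin, {\sl Some spectral results for the Laplace operator with potential on the $n$-sphere}, Adv.\ Math.\ 27
(1978) pp.\ 273--286

[Hel] S. Helgason, {\sl The Radon transform}, second edition, Birkh\"auser (1999)

[Kiy] K. Kiyohara, {\sl On infinitesimal $C_{2\pi}$-deformations of standard metrics on spheres}, Hokkaido Math.\ J.\ 13
(1984)

[KoH] V.V. Kozlov, A.O. Harin, {\sl Kepler's problem in constant curvature spaces}, Celestial Mech.\ Dynam.\ Astronom.\ 54
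(1992) pp.\ 393--399

[Kol] A. Koldobsky, {\sl Fourier analysis in convex geometry}, American Mathematical Society (2005)

[Lie] H. Liebmann, {\sl \"Uber die Zentralbewegung in der nichteuklidischen Geometrie}, Leipziger Berichte 55 (1903)
pp.\ 146--153

[MaR] F. Maci\`a, G. Rivi\`ere, {\sl Observability and quantum limits for the Schr\"odinger equation on the sphere},
arXiv:1702.02066

[San] L.A. Santal\'o, {\sl Integral geometry and geometric probability}, Addison-Wesley (1976)

[Uri] A. Uribe, {\sl Band invariants and closed trajectories on $S^n$}, Adv.\ Math.\ 58 (1985) pp.\ 285--299

[VaG] A.N. Varchenko, I.M. Gelfand, {\sl Heaviside functions of a configuration of hyperplanes}, Funct.\ Anal.\ Appl.\ 21
(1987) pp.\ 255--270

[ZKF] O.A. Zagryadskii, E.A. Kudryavtseva, D.A. Fedoseev, {\sl A generalization of Bertrand's theorem to surfaces of
revolution}, Sbornik Mathematics 203 (2012) pp.\ 1112--1150

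\end{document}
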